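\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notcon}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfv}{\mathfrak{v}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
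\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title{A short proof of the local recognition theorem\\ for cone structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hwang and Neusser characterized the cone structure of a rational homogeneous space $G/P$ given by a long simple root through the vanishing of two invariants of a conic connection, the characteristic torsion and the cubic torsion. They obtained this by comparing the two torsions with the curvature of a parabolic geometry. We give short proofs of the characterization and of both comparison theorems. One identity in the root system replaces the case-by-case study of the harmonic curvature, and a computation along the flow of one vector field replaces the theory of Weyl structures.
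\end{abstract}

\noindent\textbf{Keywords.} cone structures, conic connections, cubic torsion, Cartan connections, harmonic curvature

\section*{Introduction}

All manifolds, bundles and maps below are complex analytic. We use the same symbol for a vector bundle and for its sheaf of sections.

A cone structure $\mcC\subset\mbP TM$ singles out some tangent directions at each point of a manifold $M$, and a conic connection $\mcF$ prescribes one curve in each of these directions. The first local invariant of $\mcF$ is its characteristic torsion $\tau_\mcF$. When this vanishes there is a second one, the cubic torsion $\chi_\mcF$ (see Definitions \ref{d.tau} and \ref{d.chi}).

Let $G$ be a complex simple Lie group and $P$ the maximal parabolic subgroup given by a long simple root $\alpha$. The closed $P$-orbit $Z\subset\mbP T_o(G/P)$ spans a subspace $\mfp_{-1}$, and its $G$-translates form a cone structure $\mcC^{G/P}$. By theorems of Mok \cite{Mok} and Hong--Hwang \cite{HH}, a Fano manifold of Picard number one whose variety of minimal rational tangents at a general point is $Z$ must be $G/P$. Both torsions vanish for the conic connection formed by minimal rational curves, and Hwang and Neusser showed that this local property accounts for the rigidity.

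\begin{thm}[{\cite[Theorem 4.41]{HN}}]\label{t.main}
Assume that $G$ is not of type $A_2$ or $B_2$. Let $M$ be a manifold with $\dim M=\dim G/P$, let $\mcH\subset TM$ be a bracket-generating distribution of rank $\dim\mfp_{-1}$, and let $\mcC\subset\mbP\mcH$ be a $Z$-isotrivial cone structure. If $\mcC$ has a conic connection whose characteristic and cubic torsions vanish, then near a general point of $M$ it is isomorphic to $\mcC^{G/P}$.
\end{thm}

They deduce this from two comparison theorems for regular normal parabolic geometries \cite[Theorems 4.25 and 4.39]{HN}. The first says that $\tau_\mcF=0$ exactly when the induced geometry on $\mcC$ is regular. Its proof starts from Yamaguchi's list of the possible harmonic curvatures and treats the symmetric spaces separately from the other non-rigid types. The second identifies $\chi_\mcF$ with the harmonic curvature of the geometry on $\mcC$. Its proof constructs special Weyl structures and computes their torsion.

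We prove all three theorems under their original hypotheses. The comparison theorems are Theorems \ref{t.tau} and \ref{t.chi} below. Two observations make the proofs short.

\begin{itemize}
\item[(I)] By Kostant's theorem, flatness is decided by one scalar coefficient of the curvature for each simple root $\gamma$ adjacent to $\alpha$. It belongs to the root $\beta=-s_\alpha s_\gamma\theta$, where $\theta$ is the highest root. Now
$$\beta+\alpha+\gamma=-s_\alpha s_\gamma(\theta+\gamma)$$
is not a root. For this reason the coefficient can be absorbed neither by a change of conic connection in $\tau_\mcF$, nor by the trace that is discarded in $\chi_\mcF$.
\item[(II)] The conic connection is the projection of a constant vector field on the Cartan bundle. In a frame that moves with this vector field, the iterated brackets defining $\chi_\mcF$ can be read off from the structure equation.
\end{itemize}

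Beyond textbook facts, the proofs use Kostant's theorem and Serre's presentation, both stated below. The Cartan connection needed for Theorem \ref{t.main} is built from a single local frame. We therefore need neither its uniqueness nor the automorphism group of $Z$. Projective space is the only case that requires a separate argument, because its cone structure does not determine the conic connection.

Several ingredients are taken from earlier work. The plan of comparing the torsions with the curvature of the correspondence space of \cite{Cap} is that of \cite{HN}, where the vectors \eqref{e.phi} also appear. Lemma \ref{l.serre} and the use of Serre's relations to prove it are due to Hwang and Mok \cite{HM02}. Lemma \ref{l.bianchi} and the normalization of a Cartan connection belong to Tanaka's theory \cite{Tanaka,CS}. We include proofs of these facts. The work closest to (II) is that of \v Cap and Neusser \cite{CN}. They rederive the cubic torsion from the Bott connection of $\mcF$ and, for homogeneous fibers, express it through the torsion and curvature of a principal connection. Our operator $D$ in Proposition \ref{p.torsions} is this Bott connection written in a Cartan frame, and our $J$ is a Jacobi endomorphism of the kind studied in \cite{JK}. The characteristic torsion is compared with the torsion of principal connections in \cite{HL,Liu}. The results of \cite{CN,HL,Liu} on isotrivial structures concern first-order $G$-structures, and we know of no proof of Theorem \ref{t.main} other than the original one.

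Section \ref{s.cone} contains the definitions. Section \ref{s.lie} contains the Lie theory, including (I). In Section \ref{s.geom} we carry out (II) and prove the three theorems.

\tableofcontents

\section{Conic connections and their torsions}\label{s.cone}

We follow the terminology of \cite[Section 1]{HN}. For a projective submanifold $Z$ we write $\widehat Z$ for its affine cone and $\widehat T_zZ$ for its affine tangent space at $z$.

\begin{defin}
A distribution $\mcH\subset TM$ is \emph{bracket-generating} if the iterated brackets of its sections span $TM$ at general points. On a dense open set, the brackets of length at most $i$ then span a subbundle $T^{-i}M$ for each $i$. There the Lie bracket makes $\gr(T_xM)=\bigoplus_iT^{-i}_xM/T^{-i+1}_xM$ a graded Lie algebra generated by $\mcH_x$, the \emph{symbol algebra}.
\end{defin}

\begin{defin}
A \emph{cone structure} is a closed submanifold $\mcC\subset\mbP TM$ for which $p:\mcC\to M$ is a submersion. It is \emph{$Z$-isotrivial} if all fibers $\mcC_x$ are projectively equivalent to $Z$. It carries the distributions $\mcV\subset\mcD^{-1}\subset\mcD^{-2}$ given by
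$$\mcV=\ker Tp,\qquad \mcD^{-1}_y=(Tp)^{-1}(\widehat y),\qquad \mcD^{-2}_y=(Tp)^{-1}(\widehat T_y\mcC_{p(y)}).$$
A \emph{conic connection} is a line subbundle $\mcF$ with $\mcD^{-1}=\mcF\oplus\mcV$.
\end{defin}

Let $q:\mcD^{-2}\to\gr_{-2}:=\mcD^{-2}/\mcD^{-1}$ be the projection. The brackets of sections of $\mcD^{-1}$ generate $\mcD^{-2}$ \cite[Proposition 1]{HM04}. Thus $\mcL(F,\xi)=q([F,\xi])$ is an isomorphism $\mcF\otimes\mcV\to\gr_{-2}$.

\begin{defin}\label{d.tau}
Define $\tau:\mcD^{-1}\otimes\gr_{-2}\to T\mcC/\mcD^{-2}$ by $\tau(\xi,q(\zeta))=-[\xi,\zeta]$ modulo $\mcD^{-2}$. Its restriction $\tau_\mcF$ to $\mcF\otimes\gr_{-2}$ is the \emph{characteristic torsion} of $\mcF$, and $\mcF$ is \emph{characteristic} if $\tau_\mcF=0$. We write $\tau^\mcC=0$ if at every $y\in\mcC$ there is a vector $\xi\in\mcD^{-1}_y\setminus\mcV_y$ with $\tau(\xi,\cdot)=0$.
\end{defin}

\begin{defin}\label{d.chi}
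Let $F$ be a local generator of a characteristic conic connection $\mcF$. For a section $\xi$ of $\mcV$, let $w$ be the section of $\mcV$ with $\mcL(F,w)=\frac12q([F,[F,\xi]])$, and put
$$\tilde\chi(F)(\xi)=-q\bigl([F,[F,[F,\xi]-\tfrac32w]]\bigr).$$
The \emph{cubic torsion} $\chi_\mcF$ is the section of $S^3\mcF^*\otimes\Hom(\mcV,\gr_{-2})$ whose value on $F$ is the trace-free part of $\tilde\chi(F)$. The trace is taken by means of $\mcL(F,\cdot):\mcV\cong\gr_{-2}$.
\end{defin}

\section{Parabolic subalgebras of a long simple root}\label{s.lie}

\subsection{Two gradings}

\begin{notcon}
Let $\mfg$ be a simple Lie algebra with a fixed Cartan subalgebra and system of simple roots, and let $\theta$ be the highest root. A root $\mu$ has a root vector $e_\mu$, a coroot $h_\mu$ and a reflection $s_\mu$. Fix a long simple root $\alpha$, and let $N$ be the set of its neighbors in the Dynkin diagram. Pairs $(\mfg,\alpha)$ are considered up to isomorphism.

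The \emph{bidegree} $(a,b)$ of a root consists of its coefficient $a$ at $\alpha$ and the sum $b$ of its coefficients at the elements of $N$. Grade $\mfg=\bigoplus\mfp_i$ by $a$, and $\mfg=\bigoplus\mfq_i$ by $a+b$. Put
$$\mfp^i=\bigoplus_{j\geq i}\mfp_j,\qquad \mfp=\mfp^0,\qquad \mfp_\pm=\bigoplus_{j>0}\mfp_{\pm j},$$
and likewise for $\mfq$. Let $P$, $Q$ and $P_0$ be the connected subgroups of the adjoint group $G$ with Lie algebras $\mfp$, $\mfq$ and $\mfp_0$. Finally, set
$$f=e_{-\alpha},\qquad \mfv=\mfp_0\cap\mfq_{-1},\qquad \mfr=\C f\oplus\mfq,\qquad Z=P_0\cdot[f]\subset\mbP\mfp_{-1}=\mbP(\mfp^{-1}/\mfp).$$
\end{notcon}

As for any grading by a set of simple roots, $\mfp_{-1}$ generates $\mfp_-$ and $\mfq_{-1}$ generates $\mfq_-$. The $\mfp_0$-module $\mfp_{-1}$ is irreducible with highest weight vector $f$. The $\mfq_0$-module $\mfv$ is the direct sum of irreducible modules with highest weight vectors $e_{-\gamma}$, $\gamma\in N$. Because $\alpha$ is long, a root $\mu\neq\pm\alpha$ of bidegree $(a,b)$ satisfies
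\begin{equation}\label{e.long}
\mu(h_\alpha)=2a-b\in\{-1,0,1\}.
\end{equation}

\begin{lem}\label{l.grading}
The following hold.
\begin{itemize}
\item[(1)] $\mfp=\mfv\oplus\mfq$ and $\mfq_{-1}=\C f\oplus\mfv$, and $\mfr$ is a subalgebra.
\item[(2)] $\ad f:\mfv\to\mfq_{-2}$ is bijective, and $[f,\mfq_{-2}]=0$.
\item[(3)] $Z\cong P/Q$ and $\widehat T_{[f]}Z=\C f\oplus\mfq_{-2}$.
\item[(4)] If $(\mfg,\alpha)\neq(A_n,\alpha_1)$, then no nonzero $v\in\mfv$ satisfies $[v,\mfq_{-2}]=0$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{e.long}, $a=0$ forces $|b|\leq1$, and $\pm\alpha$ are the only roots with $b=0$ and $a\neq0$. This gives (1), with $\mfr$ the part of $\mfg$ where $b\geq0$. It also shows that the roots of $\mfq_{-2}$ have bidegree $(-1,-1)$. The reflection $s_\alpha$ maps the roots of bidegree $(0,-1)$ onto these, by $\mu\mapsto\mu-\alpha$, and \eqref{e.long} excludes the bidegree $(-2,-1)$. This gives (2).

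By (1) and (2), the stabilizer of $[f]$ in $P$ has the parabolic Lie algebra $\mfq$, so it equals $Q$. Moreover $[\mfp_0,f]=\C f\oplus\mfq_{-2}$. This gives (3).

The elements in (4) form a $\mfq_0$-submodule of $\mfv$. If it is nonzero, it contains some $e_{-\gamma}$ with $\gamma\in N$. For a second neighbor $\gamma'$ we would have $[e_{-\gamma},e_{-\alpha-\gamma'}]\neq0$. Hence $N=\{\gamma\}$, the submodule is all of $\mfv$, and $\mfq_{-3}=[\mfq_{-1},\mfq_{-2}]=0$. So $\theta$ has coefficient $1$ at the end node $\alpha$ and at its neighbor, which happens only in type $A$.
\end{proof}

\begin{lem}[\cite{HM02}]\label{l.serre}
Let $\iota:\mfp_{-1}\to\mfn$ be a linear map to a Lie algebra such that $[\iota z,\iota t]=0$ for all $[z]\in Z$ and $t\in\widehat T_{[z]}Z$. Then $\iota$ extends to a homomorphism $\mfp_-\to\mfn$.
\end{lem}

\begin{proof}
Let $\mfm$ be the free Lie algebra on $\mfp_{-1}$ modulo the relations $[z,t]=0$. The group $P_0$ acts on $\mfm$, and $\mfm$ maps onto $\mfp_-$ by Lemma \ref{l.grading} (2), (3). It suffices to show $\dim\mfm\leq\dim\mfp_-$.

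Let $\mfu$ be the sum of the negative root spaces in $\mfp_0$. By Serre's theorem (see \cite[Theorem 9.11]{Kac}), the algebra $\mfu\oplus\mfp_-$ is presented by the generators $e_{-\sigma}$, with $\sigma$ simple, and the relations
$$(\ad e_{-\sigma})^{1-\sigma'(h_\sigma)}e_{-\sigma'}=0\qquad(\sigma\neq\sigma').$$
The same elements generate $\mfu\ltimes\mfm$, since $f$ generates the $\mfu$-module $\mfp_{-1}$. The relations containing $f$ at most once hold in $\mfu\ltimes\mfm$, as they involve only $\mfu$ and its action on $\mfp_{-1}$. Since $\alpha$ is long, the others are $[f,[f,e_{-\gamma}]]=0$ for $\gamma\in N$, and these are among the relations of $\mfm$. Thus $\mfu\ltimes\mfm$ is a quotient of $\mfu\oplus\mfp_-$.
\end{proof}

\subsection{Harmonic cochains}

Let $\mfs$ be $\mfp$ or $\mfq$. The Killing form identifies
$$C^j(\mfs):=\Hom(\Lambda^j(\mfg/\mfs),\mfg)=\Hom(\Lambda^j\mfs_-,\mfg)=\Lambda^j\mfs_+\otimes\mfg .$$
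This space inherits a grading, which we call the \emph{$\mfs$-degree}. Let $\partial$ be the cohomology differential of $\mfs_-$ and $\partial^*$ the homology differential of $\mfs_+$. Both commute with $\mfs_0$, and so preserve the $\mfs$-degree. The map $\partial^*$ commutes with all of $\mfs$. On $C^2(\mfs)$ it is
$$\partial^*(A\wedge B\otimes X)=A\otimes[B,X]-B\otimes[A,X]-[A,B]\otimes X,$$
so the two operators $\partial^*$ agree on $C^2(\mfp)\subset C^2(\mfq)$. Put $H(\mfs)=\ker\partial\cap\ker\partial^*\subset C^2(\mfs)$.

\begin{thm}[{Kostant \cite{Kostant}; see also \cite[Section 3.3]{CS}}]\label{t.kostant}
With this notation:
\begin{itemize}
\item[(1)] $C^2(\mfs)=\im\partial\oplus\ker\partial^*$ and $\ker\partial^*=H(\mfs)\oplus\im\partial^*$.
\item[(2)] $H(\mfs)$ is the direct sum of the irreducible $\mfs_0$-modules with lowest weight vectors
$$e_\sigma\wedge e_{s_\sigma\sigma'}\otimes e_{-s_\sigma s_{\sigma'}\theta}.$$
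Here $s_\sigma s_{\sigma'}$ runs through the products of two distinct simple reflections for which $e_\sigma,e_{s_\sigma\sigma'}\in\mfs_+$. Each of these modules has multiplicity one in $C^2(\mfs)$.
\end{itemize}
\end{thm}

For either choice of $\mfs$, the vectors in (2) that lie in $C^2(\mfp)$ are
\begin{equation}\label{e.phi}
\phi_\gamma=e_\alpha\wedge e_{\alpha+\gamma}\otimes e_{\beta},\qquad \beta=\beta_\gamma:=-s_\alpha s_\gamma\theta,\qquad\gamma\in N.
\end{equation}

\begin{defin}
For $\phi\in C^2(\mfp)$ and $\gamma\in N$, let $c_\gamma(\phi)$ be the coefficient of $e_\beta$ in $\phi(f,[f,e_{-\gamma}])$. We say that $\gamma$ is of \emph{torsion type} if $e_\beta\notin\mfq^{-2}$, and of \emph{curvature type} if $e_\beta\in\mfp$.
\end{defin}

The functional $c_\gamma$ is nonzero on $\phi_\gamma$. It vanishes on homogeneous cochains whose $\mfp$-degree differs from that of $\phi_\gamma$.

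\begin{lem}\label{l.key}
Let $\gamma\in N$ and $\beta=\beta_\gamma$.
\begin{itemize}
\item[(1)] $\beta+\alpha+\gamma$ is neither a root nor zero. In particular, $\beta\neq-\gamma$.
\item[(2)] $\gamma$ is of torsion type or of curvature type.
\item[(3)] If $\gamma$ is of curvature type, then $\mfp_-=\mfp_{-1}$, and $e_\beta\in\mfv$ unless $\mfg$ is $A_2$ or $B_2$. In addition, $(\mfg,\alpha)$ is one of
\begin{equation}\label{e.list}
(A_{n\geq2},\alpha_1),\quad (A_{n\geq3},\alpha_2),\quad (B_{n\geq2},\alpha_1),\quad (D_{n\geq4},\alpha_1).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Since $s_\alpha s_\gamma\gamma=-\alpha-\gamma$, we have $\beta+\alpha+\gamma=-s_\alpha s_\gamma(\theta+\gamma)$. As $\theta$ is the highest root, this proves (1).

Let $k\geq1$ be the coefficient of $\alpha$ in $\theta$, which is also its coefficient in $s_\gamma\theta$. Note that $k=1$ means $\mfp_-=\mfp_{-1}$. Put
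$$m=(s_\gamma\theta)(h_\alpha)=\theta(h_\alpha+h_\gamma)\geq0.$$
If $s_\gamma\theta=\alpha$, then $k=1$ and $\beta=\alpha$. Also $\theta=s_\gamma\alpha$ involves only two simple roots, so $\mfg$ is $A_2$ or $B_2$. Otherwise \eqref{e.long} shows that $m\leq1$ and that $\beta=m\alpha-s_\gamma\theta$ has bidegree $(m-k,\,m-2k)$. If $k=m=1$, then $e_\beta\in\mfv$. In all other cases $e_\beta$ has $\mfq$-degree $2m-3k\leq-3$.

So curvature type means $k=1$ and $m>0$. Then $\alpha$ has coefficient $1$ in $\theta$, and lies within distance two of the node $-\theta$ in the extended Dynkin diagram. These are the pairs \eqref{e.list}.
\end{proof}

\section{Torsions and curvature of parabolic geometries}\label{s.geom}

\subsection{Parabolic geometries and their cone structures}

\begin{defin}
A \emph{parabolic geometry} of type $(G,P)$ is a principal $P$-bundle $\mcG\to M$ with a Cartan connection $\omega$. The latter is a $P$-equivariant $\mfg$-valued one-form that trivializes $T\mcG$ and restricts to the Maurer--Cartan form on the fibers. The \emph{curvature} is the $P$-equivariant function $\kappa:\mcG\to C^2(\mfp)$ determined by
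\begin{equation}\label{e.structure}
\omega([\xi,\zeta])=\xi\cdot\omega(\zeta)-\zeta\cdot\omega(\xi)+[\omega(\xi),\omega(\zeta)]-\kappa(\omega(\xi),\omega(\zeta)).
\end{equation}
The geometry is \emph{regular} if $\kappa$ has only components of positive $\mfp$-degree, and \emph{normal} if $\partial^*\kappa=0$. It is \emph{torsion-free} if $\kappa(\mfg,\mfg)\subset\mfp$, and \emph{flat} if $\kappa=0$.
\end{defin}

A flat geometry is locally isomorphic to $G\to G/P$ with its Maurer--Cartan form \cite[Proposition 1.5.2]{CS}.

\begin{rem}
Regularity can equivalently be defined through the symbol algebra \cite[Corollary 3.1.8]{CS}. In \cite{HN} the group $P$ may be disconnected. This makes no difference, since all our assertions are local on $M$ and $\mcG$ reduces locally to the identity component.
\end{rem}

The form $\omega$ identifies $TM$ with $\mcG\times_P\mfg/\mfp$. The \emph{associated cone structure} is $\mcC=\mcG\times_PZ=\mcG/Q$. For $\mcG=G$ it is $\mcC^{G/P}$. A point $u\in\mcG$ over $y\in\mcC$ identifies $T_y\mcC$ with $\mfg/\mfq$, and we call $u$ a \emph{frame} at $y$. By Lemma \ref{l.grading}, in any frame
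$$\mcV=\mfp/\mfq,\qquad\mcD^{-1}=\mfq^{-1}/\mfq,\qquad\mcD^{-2}=\mfq^{-2}/\mfq .$$
The $Q$-invariant line $\mfr/\mfq$ defines the \emph{associated conic connection} $\mcF$.

The pair $(\mcG\to\mcC,\omega)$ is a parabolic geometry of type $(G,Q)$ with the same curvature function $\kappa$. It is regular if $\kappa$ has only components of positive $\mfq$-degree. If $(\mcG\to M,\omega)$ is normal, then so is $(\mcG\to\mcC,\omega)$. Its \emph{harmonic curvature} $\hat\kappa^\mcC$ is then the $H(\mfq)$-component of $\kappa$ in Theorem \ref{t.kostant} (1).

\begin{lem}\label{l.bianchi}
Let $\mfs$ be $\mfp$ or $\mfq$, and let $\ell\geq1$. If $\partial^*\kappa=0$ and $\kappa$ has no components of $\mfs$-degree less than $\ell$, then its component of $\mfs$-degree $\ell$ takes values in $H(\mfs)$.
\end{lem}

\begin{proof}
For homogeneous $X_1,X_2,X_3\in\mfs_-$, apply \eqref{e.structure} to the Jacobi identity of the vector fields $\omega^{-1}(X_i)$. The result is
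$$(\partial\kappa)(X_1,X_2,X_3)=\sum_{\rm cyclic}\Bigl(\kappa(X_1,\kappa(X_2,X_3))-\omega^{-1}(X_1)\cdot\kappa(X_2,X_3)\Bigr).$$
As cochains, the terms on the right have degree at least $2\ell$ and $\ell+1$ respectively. So the component of degree $\ell$ is killed by $\partial$, as well as by $\partial^*$.
\end{proof}

\begin{lem}\label{l.detect}
Let $(\mcG\to M,\omega)$ be regular, normal and not flat, and let $\ell$ be the lowest $\mfp$-degree occurring in $\kappa$. Then for some $\gamma\in N$ the vector $\phi_\gamma$ has $\mfp$-degree $\ell$ and the function $c_\gamma(\kappa)$ is not identically zero.
\end{lem}

\begin{proof}
The component $\kappa_\ell$ is $P_0$-equivariant. By Lemma \ref{l.bianchi}, its values span a nonzero $\mfp_0$-submodule of $H(\mfp)$. This span contains some $\phi_\gamma$ by Theorem \ref{t.kostant}. Hence $c_\gamma(\kappa)=c_\gamma(\kappa_\ell)$ cannot vanish identically.
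\end{proof}

\subsection{The two torsions in a frame}

\begin{prop}\label{p.torsions}
Let $\mcC$ and $\mcF$ be associated with a parabolic geometry of type $(G,P)$. In every frame the following hold.
\begin{itemize}
\item[(1)] For $v\in\mfv$ and $Y\in\mfq_{-2}$, we have $\mcL(f,v)=[f,v]$ and
$$\tau(f+v,Y)=\kappa(f,Y)-[v,Y]\mod\mfq^{-2}.$$
\item[(2)] Suppose the geometry is torsion-free, and define $J:\mcG\to\End(\mfv)$ by
$$Jv=\kappa(f,[f,v])\mod\mfq .$$
Then $\mcF$ is characteristic and $\chi_\mcF(f)(v)=[f,J_0v]$, where $J_0$ is the trace-free part of $J$.
\end{itemize}
\end{prop}

\begin{proof}
Given $u\in\mcG$, take a submanifold through $u$ whose tangent space at $u$ is complementary to $\omega^{-1}(\mfr)$, and move it by the flow of $F=\omega^{-1}(f)$. Near $u$ this sweeps out the image of a local section of $\mcG\to\mcC$. Identify this image with an open subset of $\mcC$, and restrict $\omega$ and $\kappa$ to it. Then \eqref{e.structure} holds for vector fields on this open set, and $F$ is a generator of $\mcF$ with $\omega(F)=f$.

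If $\xi$ and $\zeta$ are sections of $\mcD^{-i}$, with $i=1$ or $2$, then the derivative terms in \eqref{e.structure} lie in $\mfq^{-i}$. Together with $\kappa(\mfp,\cdot)=0$ and $[f,\mfq_{-2}]=0$, this gives (1).

In (2), $\mcF$ is characteristic by (1). By \eqref{e.structure},
$$\omega([F,\zeta])=D\,\omega(\zeta),\qquad\text{where}\quad DX=X'+[f,X]-\kappa(f,X)$$
and the prime is the derivative along $F$. Since $[f,\mfr]\subset\mfr$ and $\kappa(f,\mfr)=0$, we may compute modulo $\mfr$. A section of $\mcD^{-2}/\mcF$ is then a function $v_1+[f,v_2]$ with $v_1,v_2$ taking values in $\mfv$. Write it as $(v_1,v_2)$, so that $q$ picks out the second entry. We have
$$D(v_1,v_2)=(v_1'-Jv_2,\ v_2'+v_1),\qquad D^2(v_1,v_2)=(\,\ast\,,\ v_2''+2v_1'-Jv_2).$$
Take $\xi=(v,0)$ in Definition \ref{d.chi}. Then $w=(v',0)$, so $[F,\xi]-\frac32w=(-\frac12v',v)$. Applying $D^2$ gives $(\ast,-Jv)$. Hence $\tilde\chi(F)(\xi)=[f,Jv]$.
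\end{proof}

\subsection{The comparison theorems}

\begin{thm}[{cf.\ \cite[Theorem 4.25]{HN}}]\label{t.tau}
Let $(\mcG\to M,\omega)$ be a regular normal parabolic geometry of type $(G,P)$, with associated $\mcC$ and $\mcF$. The following are equivalent.
\begin{itemize}
\item[(1)] $(\mcG\to\mcC,\omega)$ is regular.
\item[(2)] $\tau_\mcF=0$.
\item[(3)] Some conic connection on $\mcC$ is characteristic.
\item[(4)] $\tau^\mcC=0$.
\item[(5)] $(\mcG\to M,\omega)$ is torsion-free.
\end{itemize}
If they hold and $(\mfg,\alpha)$ is not in the list \eqref{e.list}, then the geometry is flat. In that case $M$, with its filtration and cone structure, is locally isomorphic to $G/P$.
\end{thm}

\begin{proof}
Condition (1) gives $\kappa(f,\mfq_{-2})\subset\mfq^{-2}$, which is (2) by Proposition \ref{p.torsions} (1). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are trivial.

Assume (4). By Proposition \ref{p.torsions} (1), in every frame there is a $v\in\mfv$ with
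$$\kappa(f,[f,e_{-\gamma}])\equiv[v,[f,e_{-\gamma}]]\mod\mfq^{-2}\qquad\text{for all }\gamma\in N.$$
The right-hand side has no $e_\beta$-component, because $\beta+\alpha+\gamma$ is not a weight of $\mfg$ by Lemma \ref{l.key} (1). So $c_\gamma(\kappa)=0$ for every $\gamma$ of torsion type. If the geometry is not flat, the root $\gamma$ given by Lemma \ref{l.detect} must therefore be of curvature type. Then $\ell\geq2$, and by Lemma \ref{l.key} (3) we have $\mfp_-=\mfp_{-1}$ and $(\mfg,\alpha)$ is in \eqref{e.list}. In particular, $\kappa(\mfg,\mfg)\subset\mfp^{\ell-2}\subset\mfp$. This proves (5) and the last assertion.

Assume (5). Since $\mfp_+\cap\mfq_1=\C e_\alpha$, the space $\Lambda^2\mfp_+$ lies in $\mfq$-degrees at least $3$. Since $\mfp\subset\mfq^{-1}$, the curvature lies in $\mfq$-degrees at least $2$. This proves (1).
\end{proof}

\begin{thm}[{\cite[Theorem 4.39]{HN}}]\label{t.chi}
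In Theorem \ref{t.tau}, assume that $\tau_\mcF=0$ and that $\mfg$ is not $A_2$ or $B_2$. Then $\hat\kappa^\mcC=\chi_\mcF$. That is, $\hat\kappa^\mcC$ is a section of $\mcF^*\otimes\gr_{-2}^*\otimes\mcV$, and
$$\chi_\mcF(F)(\xi)=\mcL\bigl(F,\hat\kappa^\mcC(F,\mcL(F,\xi))\bigr)\qquad\text{for }F\in\mcF,\ \xi\in\mcV.$$
\end{thm}

\begin{proof}
By the preceding proof, the geometry is torsion-free and $\kappa$ lies in $\mfq$-degrees at least $2$. Its component of $\mfq$-degree $2$ lies in $(e_\alpha\wedge\mfq_2)\otimes\mfv$. Identify this space with $\End(\mfv)$ by $\phi\mapsto\phi(f,[f,\cdot\,])$. The component is then $J$, and it takes values in $H(\mfq)$ by Lemma \ref{l.bianchi}.

The function $\kappa$ takes values in the $\mfq_0$-submodule $C^2(\mfp)$ of $C^2(\mfq)$. By multiplicity one, this submodule projects to zero in every irreducible summand of $H(\mfq)$ that it does not contain. So $\hat\kappa^\mcC$ takes values in the $\mfq_0$-module generated by the $\phi_\gamma$. By Lemma \ref{l.key}, $\phi_\gamma$ has $\mfq$-degree at most $0$ for torsion type and exactly $2$ for curvature type. Hence $\hat\kappa^\mcC=J$, and only the $\phi_\gamma$ of curvature type contribute.

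In the basis of root vectors of $\mfv$, such a $\phi_\gamma$ has a single nonzero entry, in position $(\beta,-\gamma)$. This is off the diagonal by Lemma \ref{l.key} (1). The trace-free elements form a $\mfq_0$-submodule, so $J=J_0$. Now apply Proposition \ref{p.torsions}.
\end{proof}

\subsection{The recognition theorem}

It remains to produce a parabolic geometry from the data in Theorem \ref{t.main}.

\begin{prop}\label{p.exist}
Let $M$, $\mcH$ and $\mcC$ be as in Theorem \ref{t.main}, and let $\mcF'$ be a characteristic conic connection on $\mcC$. A general point of $M$ has a neighborhood $U$ with a regular normal parabolic geometry of type $(G,P)$ whose associated cone structure and conic connection are $\mcC|_U$ and $\mcF'$.
\end{prop}

\begin{proof}
Let $\eta$ be a $\mfg$-valued one-form on $U$ which is a coframe modulo $\mfp$. It defines the Cartan connection $\omega=\Ad(g^{-1})\eta+g^{-1}dg$ on $U\times P$. Regularity and normality are $P$-invariant conditions, so they can be checked on $U\times\{1\}$. We construct a suitable $\eta$.

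\smallskip\noindent\emph{Step 1: a regular geometry.}
Work near a point where the symbol algebra is defined. Choose isomorphisms $\iota_x:\mfp_{-1}\to\mcH_x$, holomorphic in $x\in U$, that carry $Z$ to $\mcC_x$. This is possible because, in a trivialization of $\mcH$, the fibers $\mcC_x$ give a holomorphic map into one $\mathrm{GL}(\mfp_{-1})$-orbit of the Hilbert scheme, and such a map lifts locally to the group.

For sections $\xi,\zeta$ of $(Tp)^{-1}\mcH$, the class of $Tp[\xi,\zeta]$ modulo $\mcH$ is tensorial. Evaluating on projectable sections shows that it is the bracket of $Tp(\xi)$ and $Tp(\zeta)$ in the symbol algebra. It vanishes on $\mcF'\times\mcD^{-2}$, because
$$[\mcF',\mcD^{-2}]\subset\mcD^{-2}\subset(Tp)^{-1}\mcH$$
(compare \cite[Theorem 6.2]{Hwang}). By Lemma \ref{l.serre}, $\iota_x$ therefore extends to a graded homomorphism $\mfp_-\to\gr(T_xM)$. It is onto since $\mcH_x$ generates, and hence bijective since $\dim M=\dim\mfp_-$.

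Split the filtration of $TU$, and let $\eta:TU\cong\gr(TU)\to\mfp_-$ be the inverse of this isomorphism. For $X\in\mfp_i$ and $Y\in\mfp_j$ with $i,j<0$, equation \eqref{e.structure} gives
$$\kappa(X,Y)=[X,Y]-\eta([\eta^{-1}X,\eta^{-1}Y])\in\mfp^{i+j+1}.$$
So the geometry is regular. Its cone structure is $\mcC|_U$.

\smallskip\noindent\emph{Step 2: normalization.}
This is the usual induction, as in \cite[Theorem 3.1.13]{CS}. Suppose that $\eta$ gives a regular geometry and that $\partial^*\kappa$ vanishes in $\mfp$-degrees less than $\ell$, where $\ell\geq1$. By Theorem \ref{t.kostant} (1), there is a map $\psi:U\to C^1(\mfp)$ of degree $\ell$ with $\partial^*(\kappa_\ell+\partial\psi)=0$. Let $\tilde\kappa$ be the curvature of $\eta+\psi\circ\eta$. For $X,Y$ as above, let $\xi,\zeta$ be the vector fields with $\eta(\xi)\equiv X$ and $\eta(\zeta)\equiv Y$ modulo $\mfp$. By \eqref{e.structure},
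\begin{align*}
\tilde\kappa(X+\psi X,Y+\psi Y)-\kappa(X,Y)={}&[\eta(\xi),\psi Y]-[\eta(\zeta),\psi X]-\psi(\eta([\xi,\zeta]))\\
&+\xi\cdot\psi Y-\zeta\cdot\psi X+[\psi X,\psi Y].
\end{align*}
Regularity gives $\eta([\xi,\zeta])\equiv[X,Y]$ modulo $\mfp^{i+j+1}$. So the right-hand side is $(\partial\psi)(X,Y)$ modulo $\mfp^{i+j+\ell+1}$. It follows that $\tilde\kappa=\kappa+\partial\psi$ up to terms of degree greater than $\ell$. After finitely many steps the geometry is regular and normal. The cone structure has not changed, since $\psi(\mfp^{-1})\subset\mfp$.

\smallskip\noindent\emph{Step 3: the conic connection.}
By Theorem \ref{t.tau}, the associated conic connection $\mcF$ is characteristic. In a frame, $\mcF'$ is spanned by $f+v$ with $v\in\mfv$, and Proposition \ref{p.torsions} (1) gives $[v,\mfq_{-2}]\subset\mfq_{-3}\cap\mfq^{-2}=0$. By Lemma \ref{l.grading} (4), $\mcF'=\mcF$ unless $(\mfg,\alpha)=(A_n,\alpha_1)$.

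In that case we start from a different $\eta$, using LeBrun's observation that $\mcF'$ comes from an affine connection \cite[Proposition 1.2.1]{LeBrun}. Here $W:=\mfp_{-1}=\mfp_-$, $\mfp_0=\mathfrak{gl}(W)$ and $\mcC=\mbP TM$. In a chart $x:U\to W$, the conic connection $\mcF'$ is the graph of a holomorphic family of sections of $\Hom(\mcO(-1),T\mbP W)$. The Euler sequence and $H^1(\mbP W,\mcO(1))=0$ show that $S^2W^*\otimes W$ maps onto the space of these sections. Hence there is a map $\Gamma:U\to\Hom(W,\mfp_0)$, with $\Gamma(X)Y=\Gamma(Y)X$, such that $\mcF'$ is spanned at $(x,[z])$ by the image of $(z,-\Gamma(z)z)$.

Take $\eta=dx+\Gamma(dx)$. On $U\times P_0$, put $z=\Ad(g)f$. The flow of $\omega^{-1}(f)$ is given there by $\dot x=z$ and $\dot gg^{-1}=-\Gamma(z)$, so $\dot z=-\Gamma(z)z$. Thus $\mcF=\mcF'$. The symmetry of $\Gamma$ says that $\kappa_1=0$, so Step 2 can start at $\ell=2$. It then changes $\omega$ only by a form with values in $\mfp_1\subset\mfq$, which does not affect $\mcF$.
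\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Take the geometry of Proposition \ref{p.exist} for the given conic connection. It is torsion-free by Theorem \ref{t.tau}, so $c_\gamma(\kappa)=0$ for every $\gamma$ of torsion type. For $\gamma$ of curvature type, Lemma \ref{l.key} shows that $c_\gamma(\kappa)$ is an off-diagonal entry of $J$. Since the cubic torsion vanishes, $J$ is scalar by Proposition \ref{p.torsions} (2), and this entry is zero as well. By Lemma \ref{l.detect} the geometry is flat. It is therefore locally isomorphic to $G\to G/P$, and the isomorphism carries $\mcC$ to $\mcC^{G/P}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cap} A. \v Cap, Correspondence spaces and twistor spaces for parabolic geometries, J. Reine Angew. Math. 582 (2005), 143--172.

\bibitem{CN} A. \v Cap and K. Neusser, Geometry of conic connections, arXiv:2607.03604.

\bibitem{CS} A. \v Cap and J. Slov\'ak, \emph{Parabolic Geometries I: Background and General Theory}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

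\bibitem{HH} J. Hong and J.-M. Hwang, Characterization of the rational homogeneous space associated to a long simple root by its variety of minimal rational tangents, Adv. Stud. Pure Math. 50 (2008), 217--236.

\bibitem{Hwang} J.-M. Hwang, Geometry of varieties of minimal rational tangents, in \emph{Current Developments in Algebraic Geometry}, MSRI Publ. 59 (2012), 197--226.

\bibitem{HL} J.-M. Hwang and Q. Li, Characteristic conic connections and torsion-free principal connections, J. Math. Pures Appl. (2024).

\bibitem{HM02} J.-M. Hwang and N. Mok, Deformation rigidity of the rational homogeneous space associated to a long simple root, Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 173--184.

\bibitem{HM04} J.-M. Hwang and N. Mok, Birationality of the tangent map for minimal rational curves, Asian J. Math. 8 (2004), 51--63.

\bibitem{HN} J.-M. Hwang and K. Neusser, Cone structures and parabolic geometries, Math. Ann. 383 (2022), 715--759; arXiv:2010.14958.

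\bibitem{JK} B. Jakubczyk and W. Kry\'nski, Vector fields with distributions and invariants of ODEs, J. Geom. Mech. 5 (2013), 85--129.

\bibitem{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem{Kostant} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, Ann. of Math. 74 (1961), 329--387.

\bibitem{LeBrun} C. LeBrun, \emph{Spaces of Complex Geodesics and Related Structures}, D.Phil. thesis, Oxford, 1980.

\bibitem{Liu} Y. Liu, On isotrivial cone structures of highest weight type, arXiv:2607.29140.

\bibitem{Mok} N. Mok, Recognizing certain rational homogeneous manifolds of Picard number 1 from their varieties of minimal rational tangents, AMS/IP Stud. Adv. Math. 42 (2008), 41--61.

\bibitem{Tanaka} N. Tanaka, On the equivalence problems associated with simple graded Lie algebras, Hokkaido Math. J. 8 (1979), 23--84.

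\end{thebibliography}

\end{document}
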